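\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bb}{\mathsf{b}}
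\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title{Higher Eigenvalues and the Vafa-Witten Inequality for Twisted Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponge and Wang bounded the first eigenvalue of the coupled Dirac operators of a twisted spectral triple, uniformly in the connection. They assumed Poincar\'e duality, an inner twist and a ribbon dual twist. We remove both assumptions on the twists and extend the inequality to all eigenvalues. Suppose that a module pairs nontrivially with a $K$-theory class of the dual algebra whose Chern character vanishes in degree $n-2$. Then the $j$-th eigenvalue is $O(j^{1/(n-1)})$ uniformly in the connection, and it is $O(j^{1/n})$ if the dual twist is norm continuous. Both exponents are optimal, and Poincar\'e duality alone does not bound even the second eigenvalue. We give applications to conformal deformations, noncommutative tori and oriented spectral triples.
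\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to extend the Vafa-Witten inequality for twisted spectral triples from the first eigenvalue to the whole spectrum, with optimal exponents and for arbitrary twisting automorphisms. All spectral triples in this paper are even.

Let $M$ be a closed Riemannian spin manifold of dimension $n$. Vafa-Witten~\cite{VW} (see also~\cite{At}) proved that the eigenvalues of the Dirac operator coupled with a Hermitian connection $\nabla$, ordered by absolute value, satisfy
\begin{equation}\label{eq:VW}
|\lambda_j(D_\nabla)|\leq Cj^{1/n},\qquad j\geq 1,
\end{equation}
where $C$ depends only on $M$. Sharp constants for the first eigenvalue are studied in~\cite{He,Go,Ba}. Moscovici~\cite{Mo} extended the case $j=1$ to spectral triples satisfying Poincar\'e duality, and Ponge-Wang~\cite{PW} extended it further to the twisted spectral triples of Connes-Moscovici~\cite{CM}. Their main result~\cite[Theorem~10.1]{PW} concerns a Poincar\'e dual pair $(\cA_1,\cH,D)_{\sigma_1}$, $(\cA_2,\cH,D)_{\sigma_2}$ with $\dim K_0(\cA_1)\otimes\Q<\infty$. If $\sigma_1(a)=kak^{-1}$ is inner and $\sigma_2$ is ribbon (i.e., has a suitable square root), it gives
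\begin{equation}\label{eq:PW}
|\lambda_1(D_\nabla)|\leq C\|k^{-1}\|
\end{equation}
for $\sigma_1$-Hermitian connections on modules $\cE$ over $\cA_1$. The class of $\cE$ is tacitly assumed there to be non-torsion, and this is necessary (Example~\ref{ex:torsion}).

To our knowledge, no analogue of~(\ref{eq:VW}) for $j>1$ was known for general even spectral triples, even without twist. The classical proof uses maps to a sphere of degree about $j$ and Lipschitz constant $O(j^{1/n})$. A noncommutative space need not carry such maps. In fact, Poincar\'e duality does not suffice to bound $\lambda_2$ (Example~\ref{ex:second}), so some notion of dimension has to enter.

The notion we use comes from cyclic homology. We say that a class $x\in K_0(\cA_2)\otimes\C$ has \emph{order $n$} when its Chern character vanishes in degree $n-2$, in a weak sense (Definition~\ref{def:order}). The model is the Bott class of an $n$-manifold. Our main result (Theorem~\ref{thm:main}) states that, if $x$ has order $n$ and the duality pairing $r=|([\cE],x)|$ is nonzero, then
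\begin{equation}\label{eq:intro}
|\lambda_j(D_\nabla)|\leq C\kappa(\cE)\Big(1+\frac jr\Big)^{1/\nu},\qquad
\nu=\begin{cases} n&\text{if $\sigma_2$ is norm continuous},\\ n-1&\text{in general}.\end{cases}
\end{equation}
The constant $C$ is independent of $j$, $\cE$ and $\nabla$, and the automorphism $\sigma_1$ is arbitrary. The factor $\kappa(\cE)$ normalizes the $\sigma_1$-Hermitian structure. It is at most $\|k^{-1}\|$ in the setting of~(\ref{eq:PW}), and at most $1$ for the standard structures, whether or not $\sigma_1$ is inner. The same argument gives~(\ref{eq:PW}) with $\kappa(\cE)$ in place of $\|k^{-1}\|$ and no assumption on $\sigma_1$ or $\sigma_2$ (Theorem~\ref{thm:first}).

One might expect the Weyl exponent $1/n$ to hold for every twist. It does not. For each even $n$ we construct a dual pair which satisfies all the hypotheses of~\cite[Theorem~10.1]{PW} and attains the exponent $1/(n-1)$ (Theorem~\ref{thm:sharp}). Thus both cases of~(\ref{eq:intro}) are optimal.

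For pseudo-inner twistings we obtain~(\ref{eq:intro}) with $\nu=n$ and an explicit dependence on the twisting (Theorem~\ref{thm:pseudo}). Already for $j=1$ this improves~\cite[Theorem~10.3]{PW}, since no derivative of the conformal factor appears. On a noncommutative torus with Weyl factor $k$ the bound is linear in $\|k\|$ (Theorem~\ref{thm:torus}).

The proof replaces the maps of large degree by a single cyclic chain. If there are only $N$ eigenvalues below $\Lambda$, we compute the index pairing by a cyclic cochain of degree $n-2$ whose coboundary is a trace of operators of rank $O(N)$ and norm $O(\Lambda^{-\nu})$. On a class of order $n$ this forces the index to be $O(N\Lambda^{-\nu})$. The cochains are modeled on known ones: the characters of Connes~\cite{Co85} and Connes-Moscovici~\cite{CM}, and the Chern-Simons forms of Quillen~\cite{Qu}. That the degree of the character obstructs summability is also due to Connes~\cite{Co85}. Summability is an asymptotic property, however, and does not see the connection. What is new here is an estimate at each finite scale, with constants independent of the operator. Related ideas occur in the pairing of almost flat bundles and almost representations with $K$-theory~\cite{CGM,DG}, and in the spectral localizer~\cite{LS,vdD}.

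The paper is organized as follows. Section~\ref{sec:TST} reviews coupled operators and introduces $\kappa(\cE)$. Section~\ref{sec:order} defines the order of a $K$-theory class. Section~\ref{sec:counting} contains the two basic estimates. The main results are proved in Section~\ref{sec:main} and shown to be optimal in Section~\ref{sec:sharp}. Section~\ref{sec:app} is devoted to applications.

\section{Twisted Spectral Triples. Duality and Coupled Operators}\label{sec:TST}
In this section, we recall the framework of~\cite{PW} and describe how the dual algebra interacts with a coupled operator.

\subsection{Dual pairs}
A \emph{twisted spectral triple} $(\cA,\cH,D)_\sigma$ consists of a $\Z_2$-graded Hilbert space $\cH$, a unital $*$-algebra $\cA$ of even bounded operators, an automorphism $\sigma$ of $\cA$ with $\sigma(a)^*=\sigma^{-1}(a^*)$, and an odd selfadjoint operator $D$ with compact resolvent. Each $a\in\cA$ is required to preserve $\dom D$, and $da:=Da-\sigma(a)D$ is required to be bounded. As in~\cite{PW}, we assume that $\cA$ is closed under holomorphic functional calculus. The triple is \emph{ordinary} if $\sigma=\mathrm{id}$. The automorphism $\sigma$ is \emph{ribbon} if it is the square of an automorphism with the same relation to the involution.

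Two triples $(\cA_1,\cH,D)_{\sigma_1}$ and $(\cA_2,\cH,D)_{\sigma_2}$ form a \emph{commuting pair} if
\begin{equation}\label{eq:commute}
ab=ba,\qquad (da)b=\sigma_2(b)\,da,\qquad (db)a=\sigma_1(a)\,db\qquad\forall a\in\cA_1,\ \forall b\in\cA_2.
\end{equation}
Given the first condition, the other two are equivalent. For idempotent matrices $e$ over $\cA_1$ and $f$ over $\cA_2$, let $D^\pm_{e,f}$ be the Fredholm operator $(\sigma_1(e)\otimes\sigma_2(f))D^\pm$ from the range of $e\otimes f$ to that of $\sigma_1(e)\otimes\sigma_2(f)$. The duality pairing is
\[
([e],[f])=\tfrac12\big(\ind D^+_{e,f}-\ind D^-_{e,f}\big).
\]
We extend it $\C$-bilinearly to the complexified $K_0$-groups. The triples are in \emph{Poincar\'e duality} when it is nondegenerate.

\subsection{Coupled operators}
Fix a commuting pair, and let $\cE$ be a finitely generated projective right module over $\cA_1$. It has a translate $\cE^\sigma$, with a linear bijection $\sigma^\cE:\cE\to\cE^\sigma$ such that $\sigma^\cE(\xi a)=\sigma^\cE(\xi)\sigma_1(a)$. We may take $\cE=e\cA_1^q$ and $\cE^\sigma=\sigma_1(e)\cA_1^q$. A \emph{$\sigma_1$-connection} is a linear map $\nabla:\cE\to\cE^\sigma\otimes_{\cA_1}\Omega^1$ with $\nabla(\xi a)=(\nabla\xi)a+\sigma^\cE(\xi)\otimes da$, where $\Omega^1$ is the span of the operators $a\,da'$ with $a,a'\in\cA_1$. The coupled operator is
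\begin{equation}\label{eq:coupled}
D_\nabla(\xi\otimes\zeta)=\sigma^\cE(\xi)\otimes D\zeta+(\nabla\xi)\zeta,\qquad \xi\in\cE,\ \zeta\in\dom D.
\end{equation}
It acts from $\cH(\cE)=\cE\otimes_{\cA_1}\cH\simeq e\cH^q$ to $\cH(\cE^\sigma)$, and it is a bounded perturbation of $\sigma_1(e)D$.

A \emph{$\sigma_1$-Hermitian structure} on $\cE$ is a Hermitian metric together with a module isomorphism $\fs:\cE^\sigma\to\cE$ such that $(\xi_1,\fs\sigma^\cE\xi_2)=\sigma_1[(\fs\sigma^\cE\xi_1,\xi_2)]$. Connections compatible with it are called \emph{$\sigma_1$-Hermitian}. For such connections it is shown in~\cite[Sections~5--6]{PW} that
\[
\sD=(\fs\otimes1)D_\nabla
\]
is an odd selfadjoint operator on $\cH(\cE)$ with domain $\cE\otimes_{\cA_1}\dom D$. This domain embeds compactly, so $\sD$ has compact resolvent. The eigenvalues of $\sD$, ordered by absolute value and repeated with multiplicity, are the \emph{$\fs$-eigenvalues} $\lambda_j(D_\nabla)$. We set
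\[
N_\nabla(\Lambda)=\#\{j;\ |\lambda_j(D_\nabla)|\leq\Lambda\}.
\]
A \emph{Hermitian pair} $(\cE,\nabla)$ will mean a module with a $\sigma_1$-Hermitian structure and a $\sigma_1$-Hermitian connection. When $\sigma_1=\mathrm{id}$ we take $\fs=1$, and these are the usual notions.

The commutant $\cA_1'$ has a $*$-representation $Z\mapsto1\otimes Z$ on $\cH(\cE)$, and we write $Z$ for $1\otimes Z$. If instead $Z\in\cL(\cH)$ satisfies $Za=\sigma_1(a)Z$ for all $a\in\cA_1$, then $\Theta(Z)=\fs\sigma^\cE\otimes Z$ is a well-defined operator on $\cH(\cE)$.

\begin{definition}
We denote by $\kappa(\cE)$ the norm of the linear map $\Theta$.
\end{definition}

This number is finite, since $\sigma^\cE\otimes Z$ is the restriction of $Z\otimes1_q$ to $e\cH^q$. Replacing $\fs$ by $t\fs$, $t>0$, multiplies both $\kappa(\cE)$ and the $\fs$-eigenvalues by $t$, so a factor of this kind is unavoidable. The possibility of a bound involving $\fs\sigma^\cE$ is mentioned in~\cite[Remark~10.2]{PW}. The next lemma shows that $\kappa(\cE)$ is bounded independently of $\cE$ for the basic structures of~\cite[Section~5]{PW}.

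\begin{lemma}\label{lem:kappa}
\begin{enumerate}
\item If $\sigma_1(a)=kak^{-1}$ with $k>0$ in $\cA_1$, and $\fs\sigma^\cE(\xi)=\xi k^{-1}$, then $\kappa(\cE)\leq\|k^{-1}\|$.
\item Let $\sigma_1$ be arbitrary and $\cE=e\cA_1^q$ with $\sigma_1(e)=e^*$. Give $\cE$ the standard structure, i.e., the metric induced from $\cA_1^q$ and the map $\fs$ defined by $(\fs\eta,\xi)=\sum\eta_i^*\xi_i$. Then $\kappa(\cE)\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $\Theta(Z)=1\otimes k^{-1}Z$ with $k^{-1}Z\in\cA_1'$. In the second case $\Theta(Z)$ is the orthogonal compression of $Z\otimes 1_q$ to $e\cH^q$.
\end{proof}

When $\sigma_1$ is ribbon, every module is isomorphic to one as in (2); see~\cite[Section~3]{PW}.

\begin{lemma}\label{lem:commutator}
Let $(\cE,\nabla)$ be a Hermitian pair. Every $b\in\cA_2$ preserves $\dom\sD$, and
\begin{equation}\label{eq:commutator}
\sD b-\sigma_2(b)\sD=\Theta(db).
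\end{equation}
For an idempotent matrix $f$ over $\cA_2$ we have
$([\cE],[f])=\frac12\big(\ind\sigma_2(f)\sD^+f-\ind\sigma_2(f)\sD^-f\big)$.
\end{lemma}
\begin{proof}
By~(\ref{eq:commute}) we have $\alpha b=\sigma_2(b)\alpha$ for all $\alpha\in\Omega^1$. Hence the second term of~(\ref{eq:coupled}) does not contribute to $\sD b-\sigma_2(b)\sD$, while the first contributes $\Theta(db)$. The isomorphism $\fs\otimes1$ commutes with $\cA_2$, and $\sigma_2(f)D_\nabla^\pm f$ is a bounded perturbation of $D^\pm_{e,f}$. A bounded operator is compact on $\dom D$ with the graph norm, so the indices agree.
\end{proof}

\section{The Order of a $K$-Theory Class}\label{sec:order}
In this section, we define the homological notion which plays the role of dimension. Let $(\cB,\cH,D)_\sigma$ be a twisted spectral triple. We equip $\cB$ with the submultiplicative norm
\[
|b|=\max_{a\in\{b,b^*\}}\big(\|a\|+\|\sigma(a)\|+\|da\|\big).
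\]
A cyclic $l$-cochain is an $(l+1)$-linear form with $\phi(b_l,b_0,\dots,b_{l-1})=(-1)^l\phi(b_0,\dots,b_l)$. Its Hochschild coboundary is denoted by $\bb\phi$. Norms of cochains are taken with respect to $|\cdot|$. For an idempotent $f\in M_q(\cB)$ we set
\[
\phi(f)=\sum\phi(f_{i_0i_1},f_{i_1i_2},\dots,f_{i_li_0}).
\]

\begin{definition}\label{def:order}
Let $n\geq2$ be even. A class $x\in K_0(\cB)\otimes\C$ has order $n$ if it can be written as a finite sum $\sum t_i[f_i]$ in such a way that, for some constant $C$ and all bounded cyclic $(n-2)$-cochains $\phi$,
\[
\Big|\sum t_i\phi(f_i)\Big|\leq C\|\bb\phi\|.
\]
\end{definition}

We do not require $n$ to be maximal. Below, cyclic homology may be either algebraic or topological, the latter for any Fr\'echet algebra topology in which $|\cdot|$ is continuous.

\begin{lemma}\label{lem:order}
If the Chern character $\Ch_{n-2}(x)$ vanishes in $HC_{n-2}(\cB)$, then $x$ has order $n$.
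\end{lemma}
\begin{proof}
In Connes' cyclic complex, $\Ch_{n-2}(x)$ is represented by a nonzero multiple of $\sum t_i\operatorname{tr}f_i^{\otimes(n-1)}$. If this chain is the boundary of $c$, then $\sum t_i\phi(f_i)=(\bb\phi)(c)$. We take for $C$ the projective norm of $c$.
\end{proof}

\begin{remark}
Let $I$ be a linear form on $K_0(\cB)\otimes\C$, such as $([\cE],\cdot)$ when $\cB=\cA_2$. If $I$ vanishes on all classes of order $n$, then it factors through the algebraic $HC_{n-2}(\cB)$, and so it is the pairing with a cyclic $(n-2)$-cocycle. Therefore, a class of order $n$ with $I(x)\neq0$ exists as soon as $I$ cannot be computed in degree $n-2$. For $n=2$ this means that $I$ is not given by a trace.
\end{remark}

\section{Almost Intertwiners and Counting Functions}\label{sec:counting}
In this section, we bound an index by a counting function. We keep the normed algebra $\cB$ of the previous section.

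\begin{definition}
An almost intertwiner consists of homomorphisms $\pi_\pm:\cB\to\cL(\cK^\pm)$ and a closed densely defined operator $T$ from $\cK^+$ to $\cK^-$ such that
\begin{enumerate}
\item The operator $\widetilde T=\left(\begin{smallmatrix}0&T^*\\ T&0\end{smallmatrix}\right)$ has compact resolvent.
\item Each $\pi_+(b)$ preserves $\dom T$, and $\pi_\pm(b)$ and $T\pi_+(b)-\pi_-(b)T$ have norm at most $|b|$.
\end{enumerate}
It is called involutive when $\pi_\pm$ are $*$-homomorphisms.
\end{definition}

The formula $\ind_T[f]=\ind\pi_-(f)T\pi_+(f)$ defines a linear form on $K_0(\cB)\otimes\C$. Let $N_T(\Lambda)$ be the number of eigenvalues of $\widetilde T$ in $[-\Lambda,\Lambda]$. If $u$ and $v$ are bounded and invertible, the max-min principle applied to $T$ and $T^*$ gives
\begin{equation}\label{eq:minmax}
N_{uTv}(\|u\|\|v\|\Lambda)\geq N_T(\Lambda).
\end{equation}

\begin{proposition}\label{prop:counting}
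Let $x\in K_0(\cB)\otimes\C$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\nu=0$.
\item[(b)] $x$ has order $n$ and $\nu=n-1$.
\item[(c)] $x$ has order $n$ and $\nu=n$, and only involutive almost intertwiners are considered.
\end{enumerate}
Then there are constants $C$ and $\Lambda_0$ such that, for every almost intertwiner $T$,
\[
|\ind_Tx|\leq C\,N_T(\Lambda)\,\Lambda^{-\nu}\qquad\forall\Lambda\geq\Lambda_0.
\]
\end{proposition}

The rest of the section is devoted to the proof. We write $x=\sum t_i[f_i]$, as in Definition~\ref{def:order} in cases (b) and (c), and $f$ stands for any of the $f_i$. We set $N=N_T(\Lambda)$ and assume $\Lambda\geq1$. Implied constants may depend on $n$ and on the $f_i$. They never depend on $(\pi_\pm,T)$, on $\Lambda$, or on the elements $b,b_0,b_1,\dots$, which range over the unit ball of $\cB$. For an operator $Z$ depending on these data we write
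\[
Z\in\cF\ \text{ if }\ \|Z\|=O(1)\text{ and }\rk Z=O(N),\qquad\quad Z\in\cS^l\ \text{ if }\ \|Z\|=O(\Lambda^{-l}).
\]
Since $|\Tr Z|\leq\|Z\|\rk Z$, we have
\begin{equation}\label{eq:ranknorm}
Z\in\cF\cap\cS^l\ \Longrightarrow\ \Tr Z=O(N\Lambda^{-l}).
\end{equation}
In cases (b) and (c) it is enough to find a bounded cyclic $(n-2)$-cochain $\phi$ such that
\begin{equation}\label{eq:goal}
\|\bb\phi\|=O(N\Lambda^{-\nu})\qquad\text{and}\qquad\phi(f)=\ind_T[f]+O(N\Lambda^{-\nu}).
\end{equation}
Indeed, Definition~\ref{def:order} then gives $\ind_Tx=O(N\Lambda^{-\nu})$.

\subsection{Proof in cases (a) and (b)}
Let $P_+$ and $P_-$ be the spectral projections of $|T|$ and $|T^*|$ for $[0,\Lambda]$. Their ranks add up to $N$. Set $\hat\cK^\pm=\cK^\pm\oplus P_\mp\cK^\mp$, and extend $T$ and $\pi_\pm$ by zero. The operator
\[
\hat T(\zeta,\eta)=\big(T(1-P_+)\zeta+\Lambda\eta,\ \Lambda P_+\zeta\big)
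\]
is a bijection from $\dom T\subset\hat\cK^+$ onto $\hat\cK^-$, with $\|\hat T^{-1}\|\leq\Lambda^{-1}$. The difference $R=\hat T-T$ has rank at most $N$ and norm at most $2\Lambda$. Consider the two representations $\theta_0=\pi_-$ and $\theta_1=\hat T\pi_+\hat T^{-1}$ on $\hat\cK^-$. Their difference is
\begin{equation}\label{eq:X}
X(b):=\theta_1(b)-\theta_0(b)=S(b)+\big(R\pi_+(b)-\pi_-(b)R\big)\hat T^{-1},
\end{equation}
where $S(b)=(T\pi_+(b)-\pi_-(b)T)\hat T^{-1}$. Thus $S(b)\in\cS^1$ and $X(b)-S(b)\in\cF$.

Set $e_i=\theta_i(f)$, $X=X(f)$, $S=S(f)$ and $A=e_0e_1$. The operator $\hat T$ maps $\pi_+(f)(\dom T)^q$ isomorphically onto $\ran e_1$, and $R$ has finite rank. Hence $\ind_T[f]$ is the index of $A:\ran e_1\to\ran e_0$. The operator $X^2$ commutes with $e_0$ and $e_1$, and
\[
e_1e_0e_1=(1-X^2)e_1,\qquad e_0e_1e_0=(1-X^2)e_0.
\]
Choose $\Lambda_0$ so that $\|S\|\leq\frac12$ for $\Lambda\geq\Lambda_0$. Set $G=(1-S^2)^{-1}$ and $B=e_1Ge_0$. Modulo $\cF$, the operator $G$ inverts $1-X^2$ and commutes with $e_0$ and $e_1$. Therefore $e_1-BA$ and $e_0-AB$ lie in $\cF$. The trace formula for the index gives
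\begin{equation}\label{eq:Calderon}
\ind_T[f]=\Tr(e_1-BA)-\Tr(e_0-AB)=\Tr\big(X-[B,A]\big)=O(N).
\end{equation}
This proves case (a).

In case (b) the integer $\nu=n-1$ is odd. We write $\approx$ for equality up to $O(N\Lambda^{-\nu})$. If $Z=Z'+Z''$ with $Z'\in\cF$ and $Z''\in\cS^\nu$, we set $\tau(Z)=\Tr Z'$. By~(\ref{eq:ranknorm}) this is well defined up to $\approx$. Expanding the commutator shows that
\begin{equation}\label{eq:tracial}
\tau([Z_1,Z_2])\approx0\qquad\text{if }Z_1\in\cF+\cS^l\text{ and }Z_2\in\cF+\cS^{\nu-l},\quad0\leq l\leq\nu.
\end{equation}
Define
\[
\phi(b_1,\dots,b_\nu)=\Tr\big(X(b_1)\cdots X(b_\nu)-S(b_1)\cdots S(b_\nu)\big).
\]
After substituting~(\ref{eq:X}), every remaining term has a factor of finite rank. So $\phi$ is bounded and invariant under cyclic permutations. As $\nu-1$ is even, it is a cyclic $(n-2)$-cochain. Moreover, $\phi(b_1,\dots,b_\nu)\approx\tau(X(b_1)\cdots X(b_\nu))$.

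With $\theta=\frac12(\theta_0+\theta_1)$ we have $X(b_0b_1)=X(b_0)\theta(b_1)+\theta(b_0)X(b_1)$. Let $u_i$ be the value of $\tau$ on the product $X(b_0)\cdots X(b_\nu)$ in which $X(b_i)$ is replaced by $\theta(b_i)$. Using~(\ref{eq:tracial}) for the last term of $\bb\phi$, we get
\[
\bb\phi(b_0,\dots,b_\nu)\approx\sum_{i=0}^{\nu-1}(-1)^i(u_i+u_{i+1})-(u_\nu+u_0)=0.
\]
This is the first half of~(\ref{eq:goal}).

For the second half, set $B'=e_1(1+X^2+\cdots+X^{\nu-1})e_0$. Then $[B',A]=X-X^{\nu+2}$ and $B-B'\in\cF+\cS^{\nu}$. By~(\ref{eq:Calderon}) and~(\ref{eq:tracial}) it follows that $\ind_T[f]\approx\tau(X^{\nu+2})$. As in~\cite{ASS}, the operator $Y=1-e_0-e_1$ satisfies $XY=-YX$ and $X^2+Y^2=1$. Hence
\[
X^\nu-X^{\nu+2}=X^\nu Y^2=\tfrac12[X^\nu Y,Y],
\]
and so $\ind_T[f]\approx\tau(X^\nu)\approx\phi(f)$. This proves case (b).

\subsection{Chern-Simons cochains}
To gain the last power of $\Lambda$ we use the following construction of Quillen~\cite{Qu}. We include its short proof. Let $L$ be an algebra with a trace $\tau$, let $\rho:\cB\to L$ be linear, and set $\Omega(a,b)=\rho(ab)-\rho(a)\rho(b)$.

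Multilinear maps $\cB^l\to L$, $l\geq1$, form a differential graded algebra under the concatenation product. The differential is
\[
(\delta\alpha)(b_1,\dots,b_{l+1})=\sum_{i=1}^l(-1)^{i-1}\alpha(b_1,\dots,b_ib_{i+1},\dots,b_{l+1}).
\]
Let $\tau^\natural(\alpha)$ be the sum of $\tau\circ\alpha$ over the $l$ cyclic permutations of the arguments, counted with their signs. This is a cyclic $(l-1)$-cochain. The map $\tau^\natural$ vanishes on graded commutators, and $\bb\tau^\natural=\tau^\natural\delta$. Set $\Omega_t=t\,\delta\rho-t^2\rho^2$, so that $\Omega_1=\Omega$.

\begin{lemma}\label{lem:CS}
The cyclic $2m$-cochain $\psi=\int_0^1\tau^\natural(\rho\,\Omega_t^m)\,dt$ satisfies
\[
\bb\psi=\frac{\tau^\natural(\Omega^{m+1})}{m+1},\qquad\psi(f)=(2m+1)\,\tau\big(g_m(\rho(f))\big),\qquad\text{where }g_m(z)=\int_0^zu^m(1-u)^m\,du.
\]
\end{lemma}
\begin{proof}
We have $\delta\Omega_t=t(\rho\Omega_t-\Omega_t\rho)$, and hence
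$\delta(\rho\Omega_t^m)=(\delta\rho)\Omega_t^m-t\rho^2\Omega_t^m+t\rho\Omega_t^m\rho$. Since $\rho$ is odd,
\[
\tau^\natural\delta(\rho\Omega_t^m)=\tau^\natural\big((\delta\rho-2t\rho^2)\Omega_t^m\big)=\frac1{m+1}\frac d{dt}\tau^\natural(\Omega_t^{m+1}).
\]
This gives the first formula. With $y=\rho(f)$ we have $\Omega_t(f,f)=ty-t^2y^2$. The second formula follows from $\int_0^1y(ty-t^2y^2)^m\,dt=g_m(y)$.
\end{proof}

\subsection{Proof in case (c)}
Write $n=2m+2$. On $\cK^+\oplus\cK^-$ let $\gamma$ be the grading, $E_\pm=\frac12(1\pm\gamma)$ and $\pi=\pi_+\oplus\pi_-$. Taking adjoints in the definition of an almost intertwiner shows that $\pi(b)$ preserves $\dom\widetilde T$ and that $\|[\widetilde T,\pi(b)]\|\leq|b|$.

Fix smooth real functions $\chi$ and $\eta$, with $\chi$ odd and $\eta$ even, such that $\chi^2+\eta^2=1$ and $\chi=1$ on $[1,\infty)$. Set $F=\chi(\widetilde T/\Lambda)$ and $H=\eta(\widetilde T/\Lambda)$. Then $F$ is odd, $H$ is even, and $\rk H\leq N$. Writing $\chi'(t)=\int e^{iut}\mu(u)\,du$ with $\mu\in L^1$, we have
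\[
[F,\pi(b)]=\Lambda^{-1}\int_\R\int_0^1\mu(u)\,e^{iuv\widetilde T/\Lambda}\,[\widetilde T,\pi(b)]\,e^{iu(1-v)\widetilde T/\Lambda}\,dv\,du,
\]
as one checks on eigenvectors. Thus $[F,\pi(b)]\in\cS^1$, and likewise $[H,\pi(b)]\in\cS^1$. We also use the standard properties of the bounded transform~\cite{BJ}: the commutator $[F,\pi(b)]$ is compact, and $\ind\pi_-(f)F\pi_+(f)=\ind_T[f]$.

The operator $U=F+\gamma H$ is a selfadjoint unitary, and $U\gamma=-\gamma U+2H$. Therefore, the projection $E=UE_+U$ satisfies
\[
E=E_-+HU,\qquad[E,\pi(b)]=[HU,\pi(b)]\in\cF\cap\cS^1.
\]
We apply Lemma~\ref{lem:CS} to the algebra $L$ of pairs $(Z_1,Z_0)$ of bounded operators whose difference has finite rank. The trace is $\tau(Z_1,Z_0)=\Tr(Z_1-Z_0)$, and the linear map is
\[
\rho(b)=\big(E\pi(b)E,\ E_-\pi(b)\big).
\]
Set $\phi=\psi/((2m+1)g_m(1))$, which is a bounded cochain. The second component of $\rho$ is multiplicative. The first component of $\Omega(b_0,b_1)$ is
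\begin{equation}\label{eq:curvature}
E\pi(b_0)(1-E)\pi(b_1)E=[E,\pi(b_0)](1-E)[\pi(b_1),E]\in\cF\cap\cS^2.
\end{equation}
By Lemma~\ref{lem:CS} and~(\ref{eq:ranknorm}) we get $\|\bb\phi\|=O(N\Lambda^{-n})$.

It remains to evaluate $\phi(f)=\Tr(g(y)-e_0)$, where $g=g_m/g_m(1)$, $y=E\pi(f)E$ and $e_0=E_-\pi(f)$. By~(\ref{eq:curvature}) we have $y-y^2\in\cF\cap\cS^2$. Choose $\Lambda_0$ so that $\|y-y^2\|\leq\frac1{16}$. The identity
\[
(z-y)(z-1+y)=z^2-z+(y-y^2)
\]
shows that the spectrum of $y$ lies inside the two ovals $|z^2-z|=\frac18$, and that the resolvent is $O(1)$ on them. Let $h$ be the function equal to $0$ for $\Re z<\frac12$ and to $1$ for $\Re z>\frac12$. Then $\hat e=h(y)$ is an idempotent. Off the line $\Re z=\frac12$, the function $h(z)-z$ is a holomorphic multiple of $z-z^2$, and $h(z)-g(z)$ is a holomorphic multiple of $(z-z^2)^{m+1}$. Hence $\hat e-y\in\cF\cap\cS^2$ and $\hat e-g(y)\in\cF\cap\cS^n$. It follows that
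\[
\phi(f)=\Tr(\hat e-e_0)+O(N\Lambda^{-n}).
\]

For idempotents $e,e'$ with compact difference, let $[e:e']$ be the index of $e':\ran e\to\ran e'$. This relative index is additive, vanishes if $\|e-e'\|<1$, and equals $\Tr(e-e')$ if $e-e'$ has finite rank. The idempotent $e_1=UE_+\pi(f)U$ satisfies $e_1-y=EU[\pi(f),U]E$. Thus $e_1-\hat e$ is compact and lies in $\cS^1$. After increasing $\Lambda_0$ we obtain
\[
\Tr(\hat e-e_0)=[\hat e:e_0]=[e_1:e_0]=\ind\pi_-(f)U\pi_+(f)=\ind\pi_-(f)F\pi_+(f)=\ind_T[f].
\]
This proves~(\ref{eq:goal}) with $\nu=n$. The proof of Proposition~\ref{prop:counting} is complete.\qed

\section{Bounds for $\fs$-Eigenvalues. Main Results}\label{sec:main}
In this section, we apply Proposition~\ref{prop:counting} to coupled operators. No summability or regularity is assumed.

\begin{theorem}\label{thm:main}
Let $(\cA_1,\cH,D)_{\sigma_1}$ and $(\cA_2,\cH,D)_{\sigma_2}$ be a commuting pair, and let $x\in K_0(\cA_2)\otimes\C$. Suppose that one of the following holds:
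\begin{enumerate}
\item[(a)] $\nu=0$.
\item[(b)] $x$ has order $n$ and $\nu=n-1$.
\item[(c)] $x$ has order $n$, the automorphism $\sigma_2$ is continuous for the operator norm, and $\nu=n$.
\end{enumerate}
Then there are constants $c,\Lambda_0>0$ such that, for every Hermitian pair $(\cE,\nabla)$,
\begin{equation}\label{eq:main-N}
N_\nabla\big(\kappa(\cE)\Lambda\big)\geq c\,|([\cE],x)|\,\Lambda^\nu\qquad\forall\Lambda\geq\Lambda_0.
\end{equation}
In cases (b) and (c) there is therefore a constant $C$, independent of $(\cE,\nabla)$, such that whenever $([\cE],x)\neq0$,
\begin{equation}\label{eq:main}
|\lambda_j(D_\nabla)|\leq C\kappa(\cE)\left(1+\frac j{|([\cE],x)|}\right)^{1/\nu}\qquad\forall j\geq1.
\end{equation}
\end{theorem}
\begin{proof}
Let $\kappa>\kappa(\cE)$. By~(\ref{eq:commutator}), each of the operators $T=\kappa^{-1}\sD^\pm$ is an almost intertwiner over $\cA_2$, for the representations $\pi_+(b)=b$ and $\pi_-(b)=\sigma_2(b)$. As $\sD$ is selfadjoint, $N_T(\Lambda)=N_\nabla(\kappa\Lambda)$. By Lemma~\ref{lem:commutator}, for one of the two signs we have $|\ind_Tx|\geq|([\cE],x)|$. Proposition~\ref{prop:counting} gives~(\ref{eq:main-N}) in cases (a) and (b), with $\kappa$ in place of $\kappa(\cE)$. Since $N_\nabla$ is right continuous, we may let $\kappa$ decrease to $\kappa(\cE)$.

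In case (c), the inverse $\sigma_2^{-1}(b)=\sigma_2(b^*)^*$ is continuous too. Thus $\sigma_2$ extends to an algebra automorphism of the $C^*$-closure $B$ of $\cA_2$. By the polar decomposition theorem of Okayasu~\cite{Ok}, any algebra automorphism of a $C^*$-algebra is the product of a $*$-automorphism and the exponential of a derivation. Moreover, every derivation of $B$ is implemented by an element of $B''$. We refer to~\cite[Section~4.1]{Sa} for both facts. Hence
\[
\sigma_2(b)=w\,\alpha(b)\,w^{-1},
\]
where $\alpha$ is a $*$-automorphism of $B$ and $w$ is an invertible element of $B''$. In particular, $w$ is even and lies in $\cA_1'$. Then $T=(\kappa\|w^{-1}\|)^{-1}w^{-1}\sD^\pm$ is an involutive almost intertwiner for $\pi_+(b)=b$ and $\pi_-(b)=\alpha(b)$, with the same index map as before. By~(\ref{eq:minmax}) we have $N_\nabla(\kappa\|w\|\|w^{-1}\|\Lambda)\geq N_T(\Lambda)$. As $w$ does not depend on $(\cE,\nabla)$, case (c) of Proposition~\ref{prop:counting} gives~(\ref{eq:main-N}).

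Finally, (\ref{eq:main}) follows by taking the least $\Lambda\geq\Lambda_0$ for which the right-hand side of~(\ref{eq:main-N}) is at least $j$.
\end{proof}

Together with Lemma~\ref{lem:kappa}, the next result contains~\cite[Theorem~10.1]{PW}.

\begin{theorem}\label{thm:first}
Let $(\cA_1,\cH,D)_{\sigma_1}$ and $(\cA_2,\cH,D)_{\sigma_2}$ be in Poincar\'e duality, with $\sigma_1$ and $\sigma_2$ arbitrary and $\dim K_0(\cA_1)\otimes\Q<\infty$. Then there is a constant $C$ such that
\[
|\lambda_1(D_\nabla)|\leq C\kappa(\cE)
\]
for every Hermitian pair $(\cE,\nabla)$ with $[\cE]\neq0$ in $K_0(\cA_1)\otimes\Q$.
\end{theorem}
\begin{proof}
Choose finitely many classes $x_i$ such that the forms $(\cdot,x_i)$ separate the points of $K_0(\cA_1)\otimes\Q$. Let $C$ be the largest of the corresponding constants $\Lambda_0$ in case (a) of Theorem~\ref{thm:main}. Some $([\cE],x_i)$ is nonzero, and so $N_\nabla(C\kappa(\cE))>0$.
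\end{proof}

We now turn to pseudo-inner twistings. Let $(\cA_1,\cH,D)$ and $(\cA_2,\cH,D)$ be a commuting pair of ordinary triples. Let $\omega=\omega^+\oplus\omega^-$ be an even positive invertible operator with $\omega(\dom D)=\dom D$. Assume that, for $i=1,2$, there are commuting positive invertible elements $k_i^\pm\in\cA_i$ such that, on $\cH^\pm$,
\[
\omega^\pm a(\omega^\pm)^{-1}=\sigma_i^\pm(a):=k_i^\pm a(k_i^\pm)^{-1}\qquad\forall a\in\cA_i.
\]
Set $k_i=k_i^+k_i^-$ and $\sigma_i=\sigma_i^+\sigma_i^-$. By~\cite[Section~8]{PW}, the triples $(\cA_i,\cH,\omega D\omega)_{\sigma_i}$ form a commuting pair whose pairing is that of the original pair. Modules over $\cA_1$ are given the structure $\fs\sigma^\cE(\xi)=\xi k_1^{-1}$.

The operators $v^\pm=(k_1^\pm)^{-1}\omega^\pm$ on $\cH^\pm$ are positive and commute with $\cA_1$. Define
\[
\varrho(\omega)=\inf_z\|zv^+\|\,\|z^{-1}v^-\|,
\]
where $z$ ranges over the positive invertible elements of the center of $\cA_1''$.

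\begin{theorem}\label{thm:pseudo}
For the twisted pair $(\cA_i,\cH,\omega D\omega)_{\sigma_i}$, Theorem~\ref{thm:main} with $\nu=0$ or $\nu=n$ and Theorem~\ref{thm:first} hold with $\varrho(\omega)$ in place of $\kappa(\cE)$. Here the hypotheses, including the order of $x$, refer to the untwisted pair, and the constants are independent of $\omega$ and $k_i^\pm$. Moreover,
\begin{equation}\label{eq:rho}
\varrho(\omega)\leq\min\big\{\|v^+\|\|v^-\|,\ \|k_1^{-1}\|\|\omega^+\|\|\omega^-\|\big\}.
\end{equation}
\end{theorem}
\begin{proof}
Fix $z$ and set $w^\pm=z^{\pm1}v^\pm$. Let $b\in\cA_2$ and $b'=\sigma_2^+(b)$. The element $z$ commutes with $\cA_1'$, so $w^\pm b=\sigma_2^\pm(b)w^\pm$. On $\cH^+$, the twisted commutator of $\omega D\omega$ with $b$ is $\omega^-[D^+,b']\omega^+$. Both $k_1^\pm$ and $z$ commute with $v^\pm$ and with $[D^+,b']$. Therefore~(\ref{eq:commutator}) reads
\[
\sD^+b-\sigma_2(b)\sD^+=k_1^{-1}\omega^-[D^+,b']\omega^+=w^-[D^+,b']w^+.
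\]
As $\sigma_2(b)=\sigma_2^-(b')$, the operator $T=(w^-)^{-1}\sD^+(w^+)^{-1}$ satisfies
\[
Tb'-b'T=[D^+,b']\qquad\forall b'\in\cA_2.
\]
It is thus an involutive almost intertwiner for the norm of the \emph{untwisted} triple. We have $\ind_T[\sigma_2^+(f)]=\ind\sigma_2(f)\sD^+f$, and the inner automorphism $\sigma_2^+$ acts trivially on $K_0(\cA_2)$. The same argument applies to $\sD^-$. By~(\ref{eq:minmax}) we have $N_\nabla(\|w^+\|\|w^-\|\Lambda)\geq N_T(\Lambda)$. We conclude by Proposition~\ref{prop:counting} as before, and take the infimum over $z$.

The first bound in~(\ref{eq:rho}) is the case $z=1$. For the second, let $z$ be the least central element of $\cA_1''$ with $z\geq k_1^+$. Then $z^{-1}v^-\leq(k_1^+)^{-1}v^-=k_1^{-1}\omega^-$. Let $P\in\cA_1'$ be the spectral projection of $v^+$ for $[t,\infty)$, where $t>0$, and let $Q$ be its central support. We have $tk_1^+P\leq\|\omega^+\|$. Since $aQ\mapsto aP$ is a $*$-isomorphism on $\cA_1''Q$, it follows that $tk_1^+Q\leq\|\omega^+\|$. Hence $tzQ\leq\|\omega^+\|$. As $t$ is arbitrary, $\|zv^+\|\leq\|\omega^+\|$. This proves~(\ref{eq:rho}).
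\end{proof}

\begin{remark}
The bound for $\lambda_1$ in~\cite[Theorem~10.3]{PW} is the second term of~(\ref{eq:rho}) multiplied by $\|h_2\|\|h_2^{-1}\|(1+\|h_2^{-1}[D^+,h_2]\|)$, where $h_2=(k_2^+)^{1/2}(k_2^-)^{-1/2}$. Theorem~\ref{thm:pseudo} removes this factor.
\end{remark}

\section{Bounds for $\fs$-Eigenvalues. Optimality}\label{sec:sharp}
In this section, we show that the exponent in case (b) of Theorem~\ref{thm:main} is optimal and that the remaining hypotheses cannot be dropped. The exponent in case (c) is optimal by Weyl's law (see Section~\ref{sec:Dirac}).

\subsection{A family of dual pairs}
The twist below is conjugation by $|D|$, a device also used in~\cite{GMR} to build twisted triples with unusual summability. Fix a real number $\nu\geq1$. On $\ell^2=\ell^2(\{1,2,\dots\})$, with matrix units $e_{ij}$, let $\Delta$ be the diagonal operator with entries $j^{1/\nu}$. For a matrix $b$ and $s\in\R$, let $b^{(s)}$ be the matrix $\Delta^sb\Delta^{-s}$. Let $\cT$ be the Toeplitz $C^*$-algebra, and let $\varepsilon:\cT\to\C$ be the evaluation of the symbol at $1$. Set
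\begin{gather*}
\cR=\{b\in\cT;\ b^{(s)}-b\text{ is compact for all }s\},\\
\cB=\{(b_+,b_-)\in\cR^2;\ \Delta(b_+-b_-)^{(s)}\text{ is bounded for all }s\}.
\end{gather*}
These are $*$-algebras, and $\cR$ contains the shift and all finite matrices.

They are also closed under holomorphic functional calculus. Indeed, let $b\in\cR$ be invertible on $\ell^2$. For $s\geq0$ the operator $b^{(s)}$ is Fredholm of index $0$. It is injective, being conjugate to the restriction of $b$ to $\dom\Delta^s$. So it is invertible, and taking adjoints gives the same for $s<0$. Its inverse is $(b^{-1})^{(s)}$. The resolvent identity and Cauchy's formula then give the claim for $\cR$ and for $\cB$.

Let $\cH=\ell^2\oplus\ell^2\oplus\C$, where only the second summand is odd. We let $(b_+,b_-)$ act as $b_+\oplus b_-\oplus\varepsilon(b_+)$, and we set
\[
D(\zeta_+,\zeta_-,z)=(\Delta\zeta_-,\Delta\zeta_+,0),\qquad\sigma(b_+,b_-)=(b_+^{(1)},b_-^{(1)}).
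\]
The nonzero blocks of $db$ are $\pm\Delta(b_+-b_-)$. Thus $(\cB,\cH,D)_\sigma$ is a twisted spectral triple. The automorphism $\sigma$ is ribbon, with square root $b\mapsto b^{(1/2)}$.

Let $\cC\simeq\C^2$ be spanned by the projection $c_0$ onto $\ell^2\oplus\ell^2$ and by $c_1=1-c_0$. It commutes with $\cB$ and $D$. The closure of $\cB$ is a split extension of $\cT$ by the compact operators. Hence $K_0(\cB)$ is freely generated by $[p_1]$ and $[1]$, where $p_j=(e_{jj},0)$. We have
\[
([c_0],[p_1])=([c_1],[1])=1,\qquad([c_1],[p_1])=([c_0],[1])=0.
\]
Therefore $(\cC,\cH,D)$ and $(\cB,\cH,D)_\sigma$ are in Poincar\'e duality, and they satisfy all the hypotheses of~\cite[Theorem~10.1]{PW}.

\begin{theorem}\label{thm:sharp}
Let $n\geq2$ be even and $\nu=n-1$. Then $x=[p_1]$ has order $n$. The free module $\cE=\cC$ satisfies $([\cE],x)=1$, and its coupled operator $D$ has $|\lambda_j|=\lfloor j/2\rfloor^{1/(n-1)}$. In particular, the exponent in case (b) of Theorem~\ref{thm:main} cannot be improved.
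\end{theorem}
\begin{proof}
Only the order of $x$ needs a proof. The idea is to move $p_1$ to infinity along a binary tree. Let $\phi$ be a bounded cyclic $(n-2)$-cochain; it has $\nu$ arguments.

We first record an averaging identity. Let $\psi$ be an $l$-linear form, and let $u_e^1,\dots,u_e^l$ be elements of $\cB$ indexed by a finite set. For each $e$ choose independently a uniformly random vector of signs $(\xi_e^1,\dots,\xi_e^l)$ with product $1$. Then
\begin{equation}\label{eq:signs}
\sum_e\psi(u_e^1,\dots,u_e^l)=\mathbb E\,\psi\Big(\sum_e\xi_e^1u_e^1,\dots,\sum_e\xi_e^lu_e^l\Big).
\end{equation}
Say that $j$ has level $L$ if $2^L\leq j<2^{L+1}$, and let $m_L$ be the mean of $\phi(p_j)$ over the integers of level $L$. Thus $m_0=\phi(p_1)$. A finite sum $\sum\pm2^{-L(j)/\nu}p_j$, where $L(j)$ is the level of $j$, has norm $|\cdot|\leq4$. So~(\ref{eq:signs}) gives
\begin{equation}\label{eq:sum}
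|m_0+\cdots+m_{L-1}|\leq4^\nu\|\phi\|\qquad\forall L\geq1.
\end{equation}

An \emph{edge} is a pair $e=(j,j')$ with $j'\in\{2j,2j+1\}$. Its weight is $w_e=2^{-L(j)-1}$, so that $w_ej'\leq2$. Let $a_e\in\cB$ have both components equal to $e_{j'j}-e_{jj'}$. The projections $p_e(t)=\exp(ta_e)\,p_j\exp(-ta_e)$ join $p_j$ to $p_{j'}$ as $t$ goes from $0$ to $\pi/2$. Since $\nu$ is odd, any idempotent $p$ satisfies $\bb\phi(a,p,\dots,p)=\phi([a,p],p,\dots,p)$. By cyclicity, $\frac d{dt}\phi(p_e(t))=\nu\,\bb\phi(a_e,p_e(t),\dots,p_e(t))$. Summing over the edges with $j<2^L$, we get
\begin{equation}\label{eq:flow}
m_L-m_0=\nu\int_0^{\pi/2}\sum_e\bb\phi\big(a_e,\,w_e^{1/\nu}p_e(t),\dots,w_e^{1/\nu}p_e(t)\big)\,dt.
\end{equation}

Split the edges into four families according to the parities of $L(j)$ and $j'$. Within a family the edges are pairwise disjoint, so sums over a family are block diagonal. Using $da_e=0$, $j'\leq3j$ and $w_ej'\leq2$, we find for such sums
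\[
\Big|\sum\pm a_e\Big|\leq4,\qquad\Big|\sum\pm w_e^{1/\nu}p_e(t)\Big|\leq6.
\]
By~(\ref{eq:signs}) and~(\ref{eq:flow}) it follows that $|m_L-m_0|\leq C\|\bb\phi\|$, with $C$ depending only on $n$. Together with~(\ref{eq:sum}) this gives $|\phi(p_1)|\leq C\|\bb\phi\|+4^\nu\|\phi\|/L$. Letting $L\to\infty$ completes the proof.
\end{proof}

\begin{remark}
Optimality does not depend on the weak form of Definition~\ref{def:order}. Give $\cB$ the Fr\'echet topology of the seminorms $\|b_\pm^{(s)}\|$ and $\|\Delta(b_+-b_-)^{(s)}\|$. Take $\nu>n-1$ in the definition of $\Delta$, and repeat the proof with cochains in $n-1$ arguments. By~(\ref{eq:signs}), the chains of level $L$ are then $O(2^{-L(1-(n-1)/\nu)})$ in every projective seminorm. They are summable, so $\Ch_{n-2}(x)=0$ in topological cyclic homology. At the same time $|\lambda_j|=\lfloor j/2\rfloor^{1/\nu}$, with $\nu$ arbitrarily close to $n-1$.
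\end{remark}

\subsection{Necessity of the hypotheses}
Take $\nu=1$, and let $\cB_0$ consist of the $b\in\cB$ for which the ordinary commutator $[D,b]$ is bounded. This algebra is closed under holomorphic functional calculus. It contains the shift (in both components) and all pairs of finite matrices, so it has the same closure as $\cB$. Thus the ordinary triples over $\cA_1=\cB_0$ and $\cA_2=\cC$ are in Poincar\'e duality, and their $K_0$-groups have rank two.

\begin{example}\label{ex:second}
\emph{Poincar\'e duality does not bound $\lambda_2$.} Let $t$ be a positive integer and $P=e_{11}+\cdots+e_{tt}$. The selfadjoint one-form $A=it[D,(P,0)]$ defines a Hermitian connection on the free module $\cB_0$, with coupled operator $D+A$. On the first summand of $\cH$ this operator is $\Delta(1+itP)$, all of whose singular values exceed $t$. Hence $\lambda_1=0$ and $|\lambda_2|>t$.
\end{example}

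\begin{example}\label{ex:torsion}
\emph{The class of $\cE$ must be non-torsion.} The projection $e=(e_{jj},e_{jj})$ has class zero in $K_0(\cB_0)$. For the Grassmannian connection on $e\cB_0$ the coupled operator is $eDe$, with eigenvalues $\pm j$.
\end{example}

\begin{example}
\emph{Finite rank of $K_0$ is needed in Theorem~\ref{thm:first}.} Let $S_l$ be the round $2$-sphere of radius $1/l$. Let $\cA$ be the unitization of $\bigoplus_{l\geq1}C^\infty(S_l)$, and let $D$ be the direct sum of the Dirac operators. This triple is in Poincar\'e duality with itself, because a nonzero class restricts nontrivially to some $S_l$. The module $C^\infty(S_l)$ has a non-torsion class, and $|\lambda_1|=l$ for the trivial connection.
\end{example}

\section{Bounds for $\fs$-Eigenvalues. Applications}\label{sec:app}
In this section, we exhibit classes of order $n$ and work out the resulting inequalities.

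\subsection{Dirac spectral triples}\label{sec:Dirac}
Let $(M,g)$ be a closed connected spin manifold of even dimension $n$, and take $\cA_1=\cA_2=C^\infty(M)$. Let $x$ be the pullback of the Bott class by a map $M\to S^n$ of degree one. By~\cite{Co85}, the group $HC_{n-2}(C^\infty(M))$ is the sum of the $(n-2)$-forms modulo exact forms and the even de Rham groups of lower degree. The Chern character of $x$ is represented by a form of degree $n$. After correcting $x$'s lower Chern forms by exact forms, its image in this group is zero, so $x$ has order $n$. The index theorem gives $([E],x)=\pm\rk E$ for every bundle $E$.

The conformal change $\hat g=k^{-2}g$ is the twisting by $\omega=\sqrt k$ (see~\cite[Section~11]{PW}). Theorem~\ref{thm:pseudo} therefore gives
\[
|\lambda_j(D_{\hat g,\nabla})|\leq C\|k\|_\infty\Big(1+\frac j{\rk E}\Big)^{1/n}.
\]
For $k=1$ this is a new proof of the classical inequality~(\ref{eq:VW}) in even dimensions. Weyl's law shows that the exponent $1/n$ is optimal.

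\subsection{Conformal deformations}
Let $\omega=u_1u_2$, where $u_i\in\cA_i$ is positive and invertible. Then $k_i^\pm=u_i$ and $v^\pm=u_2$, so that $\varrho(\omega)\leq\|u_2\|^2$. The bounds of Theorem~\ref{thm:pseudo} are thus independent of $u_1$, in contrast with~\cite[Theorem~11.4]{PW}.

\subsection{Noncommutative tori}
Let $\cA_\theta$, $0<\theta<1$, be the smooth noncommutative torus, with generators $U,V$ such that $VU=e^{2i\pi\theta}UV$. Let $\varphi_0$ be its canonical trace, and write $\rk\cE=\varphi_0([\cE])$. A conformal weight $\varphi=\varphi_0(\,\cdot\,k^{-2})$ defines an ordinary triple $(\cA_\theta,\cH_\varphi,D_\varphi)$. It is unitarily equivalent to the twisting of the flat triple by $\omega=k^{\mathrm o}\oplus1$, where $k^{\mathrm o}$ is right multiplication by $k$. The flat triple is in Poincar\'e duality with the flat triple over the opposite algebra. We refer to~\cite[Sections~2 and~7]{PW} for these facts.

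\begin{theorem}\label{thm:torus}
There is a constant $C$ such that, for every Weyl factor $k$, every nonzero Hermitian module $\cE$ over $\cA_\theta$ and every Hermitian connection $\nabla$ on $\cE$,
\[
|\lambda_1(D_{\varphi,\nabla})|\leq C\|k\|,\qquad|\lambda_j(D_{\varphi,\nabla})|\leq C\|k\|\Big(1+\frac j{\rk\cE}\Big)^{1/2}\quad\forall j\geq1.
\]
\end{theorem}
\begin{proof}
Here $k_1^\pm=1$, so $\varrho(\omega)\leq\|k\|$. A nonzero module has positive rank, and hence a non-torsion class. The first inequality follows from Theorem~\ref{thm:pseudo}.

For the second, let $f=h+gV+V^*g$ be the Powers-Rieffel projection~\cite{Ri}. It has trace $\theta$, and $[1]$ and $[f]$ generate $K_0(\cA_\theta)$. Here $g$ and $h$ are smooth functions of $U=e^{2i\pi t}$, and $h$ is the periodization of $\chi(t)-\chi(t-\theta)$ for a smooth step function $\chi$. Let $\psi$ be a periodic function such that $\psi'+1$ is the periodization of $\chi'$. Then
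\[
h-\theta=\psi-\psi(\cdot-\theta)=[\psi V,V^*].
\]
The elements $gV$ and $V^*g$ are commutators too, since conjugation by $U$ multiplies them by scalars different from $1$. Thus $f-\theta$ is a finite sum of commutators. By Lemma~\ref{lem:order}, the class $x=[f]-\theta[1]$ has order $2$ over the opposite algebra.

The real structure of the flat triple exchanges the two algebras and reverses the grading~\cite{Co96}, so the pairing is antisymmetric. It is nondegenerate, so $\mu=([1],[f])\neq0$. Hence $([1],x)=\mu$ and $([f],x)=\mu\theta$, that is, $([\cE],x)=\mu\rk\cE$. We conclude by Theorem~\ref{thm:pseudo}.
\end{proof}

For comparison, the bound for $\lambda_1$ in~\cite[Theorem~11.6]{PW} is $C\|k^{-1/2}\|\|k^{3/2}\|(1+\|k^{1/2}\partial(k^{-1/2})\|)$.

\subsection{Oriented spectral triples}
Finally, we relate the order to the metric dimension. Consider a commuting pair of ordinary triples which are \emph{regular}, i.e., all the operators $a$ and $[D,a]$ lie in the domain of every power of $[|D|,\cdot\,]$. Suppose that $(1+D^2)^{-1/2}\in\cL^{n,\infty}$, with $n\geq2$ even. An \emph{orientation}~\cite{Co96} is a Hochschild cycle $c=\sum b_0\otimes\cdots\otimes b_n$ over $\cA_2$ such that $\sum b_0[D,b_1]\cdots[D,b_n]$ is the grading operator. For $\cE\simeq e\cA_1^q$ with $e$ a projection, set $D_e=eDe$. We define $\Vol(\cE)$ as the Dixmier trace of $(1+D_e^2)^{-n/2}$ on $e\cH^q$.

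\begin{theorem}\label{thm:oriented}
Assume that there is an orientation whose class in $HC_n(\cA_2)$ is $\Ch_n(x)$ for some $x\in K_0(\cA_2)\otimes\C$. Then there are $C,\Lambda_0>0$ such that, for every Hermitian pair $(\cE,\nabla)$,
\[
N_\nabla(\Lambda)\geq C^{-1}\Vol(\cE)\,\Lambda^n\qquad\forall\Lambda\geq\Lambda_0.
\]
\end{theorem}
\begin{proof}
Connes' periodicity operator $S$ annihilates the classes of Hochschild cycles. Hence $\Ch_{n-2}(x)=0$, and $x$ has order $n$.

The triple $(\cA_2,e\cH^q,D_e)$ has index map $([\cE],\cdot)$. It is regular and $(n,\infty)$-summable, because $D_e\oplus D_{1-e}=D+(2e-1)[D,e]$ is a perturbation of $D$ by an operator which is smooth for $[|D|,\cdot\,]$. Since $[D_e,b]=e[D,b]$ for $b\in\cA_2$, the cycle $c$ is an orientation for this triple as well.

Connes' character theorem (\cite[IV.2.$\gamma$]{Co94}; see also~\cite{CRSZ}) computes the Chern character of such a triple on a Hochschild $n$-cycle. Up to a nonzero universal constant, the value is the Dixmier trace of $\gamma\sum b_0[D_e,b_1]\cdots[D_e,b_n](1+D_e^2)^{-n/2}$, where $\gamma$ is the grading. So $([\cE],x)$ is a fixed nonzero multiple of $\Vol(\cE)$. The result follows from case (c) of Theorem~\ref{thm:main}, since $\kappa(\cE)\leq1$.
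\end{proof}

\begin{remark}
The assumption on the class of the orientation is automatic if $HH_l(\cA_2)=0$ for $l>n$ and the Chern character maps $K_0(\cA_2)\otimes\C$ onto $HP_0(\cA_2)$. Indeed, Connes' exact sequence then shows that $HP_0\to HC_n$ is onto. These conditions hold for smooth noncommutative tori of even dimension $n$ (see~\cite{El,Ne}). We do not know whether Theorem~\ref{thm:oriented} holds for every oriented triple.
\end{remark}

\end{document}
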